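\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\even}{\mathfrak g_{\bar0}}
\newcommand{\odd}{\mathfrak g_{\bar1}}
\newcommand{\UE}{\mathfrak U}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cE}{\mathcal E}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\fsdim}{\operatorname{sdim}_{\mathrm f}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\at}{\operatorname{at}}
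\newcommand{\defect}{\operatorname{def}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\DS}{\operatorname{DS}}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Beyond unitarity]{Beyond Unitarity: A Generalized Kac--Wakimoto Theorem for All Discrete Series Supermodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt recently defined a formal superdimension for unitarizable supermodules in the relative holomorphic discrete series and showed that it detects maximal atypicality. We treat every simple supermodule whose even constituents are square-integrable modulo the center. The real form, the covering group and the Weyl chamber are arbitrary, and neither unitarity nor a highest weight is assumed.

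First, we show that the even constituents are translates of a single discrete series module, and that this module can be exchanged for a highest weight module. Second, we identify the $L$-packet supercharacter of an atypical supermodule with the Euler character of a finite-dimensional simple supermodule over a Levi subalgebra. Finally, we prove the Kac--Wakimoto theorem for all these supermodules, together with its generalization to every degree of atypicality, and give a formula for the formal superdimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
Let $\fg$ be a basic classical Lie superalgebra or $\gl(m\vert n)$. Kac and Wakimoto~\cite{KW} predicted that the superdimension of a finite-dimensional simple $\fg$-supermodule is nonzero exactly when its degree of atypicality equals the defect of $\fg$. This was confirmed by Serganova~\cite{Ser11} for the general linear and orthosymplectic series, and by Martirosyan~\cite{Mar} for $F(4)$ and $G(3)$. Geer, Kujawa and Patureau-Mirand~\cite{GKP} proposed a generalization. Supermodules of atypicality at most $k$ carry a modified superdimension, and on simple supermodules it should be nonzero exactly in atypicality $k$. This is proved in~\cite{Ser11} for $\gl(m\vert n)$ and in~\cite{Kuj} for $\osp(m\vert2n)$.

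Schmidt~\cite{Sch} recently carried the first statement over to infinite dimensions, with Harish-Chandra's formal dimension in place of the dimension of each even constituent. His theorem concerns unitarizable highest weight supermodules whose even constituents lie in the relative holomorphic discrete series. Unitarity is essential to his proof, and it is a strong restriction. It excludes all nonholomorphic discrete series. It also excludes entire real forms, such as $\osp(p,q\vert2n;\RR)$ with $pq\neq0$ and the de Sitter form of $F(4)$~\cite{NS}.

The definition of the formal superdimension, however, needs only square-integrability. We prove the Kac--Wakimoto theorem in this whole range. We also prove its generalization to arbitrary atypicality, which is not considered in~\cite{Sch}.

\subsection{Results}
Until Section~\ref{sec:sl}, which covers $\fsl(m\vert n)$ and $\psl(n\vert n)$, the Lie superalgebra $\fg$ is one of $\gl(m\vert n)$, $\osp(m\vert2n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$, with $m,n\geq1$. We address three questions.
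\begin{itemize}
\item How are the even constituents of a simple discrete series supermodule related to each other (Theorem~\ref{thmA})?
\item What is its $L$-packet supercharacter (Theorem~\ref{thmB})?
\item When is its formal superdimension nonzero, and what is its value (Theorem~\ref{thmC})?
\end{itemize}
Theorem~\ref{thmC} is the main result.

\subsubsection*{Setting}
Let $\fg_\RR$ be any real form of $\fg$, and let $\widetilde G$ be the simply connected Lie group with Lie algebra $[\fg_{\bar0,\RR},\fg_{\bar0,\RR}]$. A \emph{discrete series module} is the Harish-Chandra module of an irreducible unitary representation of $\widetilde G$ that is square-integrable modulo the center, extended to $\even$ by any character of the center of $\even$. We write $\pi_\mu$ for the module with Harish-Chandra parameter $\mu\in\fh^*$. For a suitable Haar measure its formal dimension is $|P(\mu)|$, where
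\[
P(\mu)=\prod_{\alpha\in\Delta_{\bar0}^+}\frac{(\mu,\alpha)}{(\rho_{\bar0},\alpha)}.
\]

A \emph{discrete series supermodule} is a $\fg$-supermodule $M$ with a finite decomposition $M|_{\even}=\bigoplus_\mu\pi_\mu\otimes E_\mu$, where the $E_\mu$ are finite-dimensional superspaces. Following~\cite{Sch}, we define its \emph{formal superdimension} and its \emph{$L$-packet supercharacter} by
\[
\fsdim M=\sum_\mu\sdim(E_\mu)\,|P(\mu)|,
\qquad
\Theta_M=\sum_\mu\sdim(E_\mu)\,\sgn P(\mu)\sum_{w\in W}w\Bigl(\frac{e^\mu}{D}\Bigr).
\]
Here $W$ is the Weyl group and $D$ is the Weyl denominator of $\even$. By Weyl's dimension formula, $\Theta_M$ is holomorphic near $0\in\fh$ and $\Theta_M(0)=\fsdim M$. Our $\Theta_M$ differs from that of~\cite{Sch} by a sign depending only on $\widetilde G$.

\subsubsection*{(A) The even constituents}
We call $M$ \emph{integral} if its Harish-Chandra parameters are integral on all even coroots.

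\begin{bigthm}\label{thmA}
Let $M$ be a simple discrete series supermodule.
\begin{enumerate}
\item[(a)] All even constituents of $M$ arise from any one of them by translation equivalences.
\item[(b)] If $M$ is integral, there is a finite-dimensional simple $\fg$-supermodule $F$ with the infinitesimal character of $M$ and with $\Theta_M=\sch F$. In particular, $\fsdim M=\sdim F$.
\end{enumerate}
\end{bigthm}

In the holomorphic case, (b) is proved in~\cite{Sch} with derived Zuckerman functors, using that $\odd$ is minuscule over the noncompact factor of $\even$. This fails for other real forms of $\osp(2r+1\vert2n)$ and $G(3)$. We work instead with the projective functors of Bernstein and Gelfand~\cite{BG}, which also apply to nonintegral parameters. For earlier uses of these functors to transport simple supermodules, see~\cite{CM,CCM}.

\subsubsection*{(B) The $L$-packet supercharacter}
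Let $\fp\supseteq\fh$ be a parabolic subalgebra with Levi subalgebra $\fl$. The \emph{Euler character} of a finite-dimensional $\fl$-supermodule $F$ (\emph{cf.}~\cite{GS}) is
\[
\cE_\fp(F)=\sum_{w\in W/W_\fl}w\bigl(\sch\Ind_\fp^\fg F\bigr).
\]

\begin{bigthm}\label{thmB}
Let $M$ be an atypical simple discrete series supermodule. There are a parabolic subalgebra $\fp$ and a finite-dimensional simple $\fl$-supermodule $F$, of highest weight $\nu-\rho$, such that
\[
\Theta_M=\pm\cE_\fp(F).
\]
The weight $\nu$ represents the infinitesimal character of $M$, and every root orthogonal to $\nu$ is a root of $\fl$. Either $\fl$ is a direct sum of general linear Lie superalgebras, or $\fl=\fg$ is $\osp(2r\vert2n)$ or $F(4)$.
\end{bigthm}

Levi subalgebras of type $A$ also appear in~\cite{Sch}, where they show that a Duflo--Serganova cohomology is nonzero. Unitarity is then used to rule out cancellation. Theorem~\ref{thmB} replaces that step by an exact identity.

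\subsubsection*{(C) The generalized Kac--Wakimoto theorem}
Fix a set $B$ of $k$ linearly independent, mutually orthogonal isotropic roots, with common kernel $\fh_B\subseteq\fh$. Let $q_B$ be the product of the positive isotropic roots that are orthogonal to $B$ and do not lie in $\pm B$. In analogy with the modified superdimension of~\cite{GKP,Ser11}, we put
\[
\fsdim^{(k)}M=\Bigl(\frac{\Theta_M|_{\fh_B}}{q_B}\Bigr)(0)
\]
whenever the quotient is holomorphic at $0$. Other choices of $B$ and of the positive roots change this by a sign independent of $M$. For $k=\defect(\fg)$ we have $q_B=1$, and we recover $\fsdim M$.

\begin{bigthm}\label{thmC}
Let $M$ be a simple discrete series supermodule and let $\at(M)\leq k\leq\defect(\fg)$. Then $\fsdim^{(k)}M$ is defined, and
\[
\fsdim^{(k)}M\neq0\quad\Longleftrightarrow\quad\at(M)=k.
\]
In particular, $\fsdim M\neq0$ if and only if $M$ is maximally atypical. If $\at(M)=k>0$, then with $F$ and $\nu$ as in Theorem~\ref{thmB} and $B$ orthogonal to $\nu$,
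\[
\fsdim^{(k)}M=\pm\,c(F)\,d_B(\nu).
\]
\end{bigthm}

Here $d_B(\nu)$ is the Weyl product~\eqref{eq:dB}, and $c(F)$ is the nonzero rational number of Theorem~\ref{thm:fd}. When $\fl$ is of type $A$, it is given by the hook formula~\eqref{eq:hook} of Heidersdorf and Weissauer. Schmidt's theorem is the case where $M$ is unitarizable and $k=\defect(\fg)$.

The theorem fails if constituents outside the discrete series are allowed and given formal dimension zero (Remark~\ref{rmk:sharp}). We do not treat limits of discrete series.

\subsection{Leitfaden}
Section~\ref{sec:basic} collects what we need about roots, highest weight supermodules and finite-dimensional supermodules. Section~\ref{sec:ds} proves Theorem~\ref{thmA}(a) and explains how to exchange the discrete series module. Section~\ref{sec:euler} proves Theorems~\ref{thmA}(b) and~\ref{thmB}, and Section~\ref{sec:KW} proves Theorem~\ref{thmC}. Section~\ref{sec:sl} deals with $\fsl(m\vert n)$ and $\psl(n\vert n)$.

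\subsection{Conventions}
All Borel subalgebras contain the Cartan subalgebra $\fh$. Highest weights are shifted. Thus the Verma supermodule $V(\nu)$ and its simple quotient $L(\nu)$ have highest weight $\nu-\rho$, where $\rho=\rho_{\bar0}-\rho_{\bar1}$, and they are considered up to parity. The $\even$-modules $V_0(\lambda)$ and $L_0(\lambda)$ have highest weight $\lambda-\rho_{\bar0}$. Supercharacters of highest weight supermodules are regarded as meromorphic functions on $\fh$. In the classical series we use the usual orthogonal coordinates, with $(\epsilon_i,\epsilon_i)=1$ and $(\delta_j,\delta_j)=-1$.

\section{Basic classical Lie superalgebras}\label{sec:basic}
\noindent
We introduce the functions that arise when supercharacters are restricted to $\fh_B$. We then state the results on highest weight and finite-dimensional supermodules that we quote from the literature.

\subsection{Isotropic sets}
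For a positive system $\Delta^+=\Delta_{\bar0}^+\sqcup\Delta_{\bar1}^+$, put
\[
D=\prod_{\alpha\in\Delta_{\bar0}^+}2\sinh\frac\alpha2,\qquad
D_{\bar1}=\prod_{\beta\in\Delta_{\bar1}^+}2\sinh\frac\beta2,\qquad
R=\frac{D}{D_{\bar1}}.
\]
Up to sign, these functions do not depend on $\Delta^+$.

An \emph{isotropic set} is a set $B$ of linearly independent, mutually orthogonal isotropic roots. The only roots vanishing on $\fh_B$ are those in $\pm B$, and $W$ is transitive on the sets $\pm B$ of a given size. Let $W_B\subseteq W$ be the stabilizer of $\pm B$. Let $\Delta_B$ be the set of roots outside $\pm B$ that are orthogonal to $B$, and define $R_B$ like $R$, using only the roots in $\Delta_B$.

The polynomial $q_B$ is $W_B$-invariant. In the classical series it is $\pm\prod(\epsilon_i-\delta_j)$ or $\pm\prod(\epsilon_i^2-\delta_j^2)$, taken over the coordinates not occurring in $B$. In the exceptional types $q_B=1$ unless $B=\varnothing$. For $B=\varnothing$, consider the isotropic roots that are positive on the coroot of an $\fsl(2)$-ideal of $\even$. Their number is even, and every element of $W$ maps this set to itself or to its negative.

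The even roots $\alpha\in\Delta_B$ with $\alpha/2\notin\Delta$ form a root system $\overline\Delta_B$, with Weyl group $\overline W_B\subseteq W_B$ and Weyl vector $\overline\rho_B$. Let $t_B$ be the number of positive nonisotropic odd roots in $\Delta_B$. For $\nu\perp B$ we define a meromorphic function on $\fh_B$ and a number by
\begin{equation}\label{eq:dB}
\Psi_B(\nu)=\sum_{w\in W_B}w\Bigl(\frac{e^\nu}{R_B}\Bigr),
\qquad
d_B(\nu)=\frac{[W_B:\overline W_B]}{2^{t_B}}\prod_{\alpha\in\overline\Delta_B^+}\frac{(\nu,\alpha)}{(\overline\rho_B,\alpha)}.
\end{equation}
The following computation goes back to~\cite{KW}.

\begin{lemma}\label{lem:eval}
The function $\Psi_B(\nu)/q_B$ is holomorphic at $0$, with value $d_B(\nu)$. If $\nu$ is orthogonal to a root in $\overline\Delta_B$, then $\Psi_B(\nu)=0$.
\end{lemma}

\begin{proof}
We have $(R_Bq_B)^{-1}=f/\prod_{\alpha\in\overline\Delta_B^+}2\sinh(\alpha/2)$ with
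\[
f=\prod_\gamma\frac{2\sinh(\gamma/2)}{\gamma}\,\prod_\delta\frac1{2\cosh(\delta/2)},
\]
where $\gamma$ and $\delta$ run over the positive isotropic and the positive nonisotropic odd roots in $\Delta_B$. The function $f$ is $W_B$-invariant and holomorphic at $0$, and $f(0)=2^{-t_B}$. Since $q_B$ is invariant, $\Psi_B(\nu)/q_B$ is $f$ times a sum of $[W_B:\overline W_B]$ translates of the Weyl quotient of $\overline\Delta_B$ with parameter $\nu$. This quotient vanishes if $\nu$ is singular, and its value at $0$ is given by Weyl's dimension formula.
\end{proof}

\begin{lemma}\label{lem:string}
Let $\beta$ be an isotropic root and $\alpha$ a root with $(\alpha,\beta)\neq0$. Then $\alpha+\ZZ\beta$ contains equally many even and odd roots, and one of $\alpha\pm\beta$ is a root.
\end{lemma}

\begin{proof}
On the sum of the root spaces of this string, $\operatorname{ad}(e_\beta+e_{-\beta})$ is an odd operator whose square is a nonzero scalar.
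\end{proof}

\subsection{Highest weight supermodules}
For a supermodule $Y$ in the category $\mathcal O$, expand $R\,\sch Y=\sum_\kappa c_\kappa e^\kappa$ in the direction of the negative roots. The weights $\kappa$ with $c_\kappa\neq0$ are the \emph{exponents} of $Y$. They label the Verma supermodules in its character formula.

An \emph{odd step} replaces $\kappa$ by $\kappa-\beta$, where $\beta$ is a positive isotropic root orthogonal to $\kappa$. An \emph{even step} replaces $\kappa$ by $s_\alpha\kappa$, where $\alpha$ is a positive nonisotropic root with $\alpha/2\notin\Delta$ and $\langle\kappa,\alpha^\vee\rangle$ is a positive integer, which must be odd if $\alpha$ is odd. We use three facts.
\begin{enumerate}
\item[(H1)] Let $B\perp\nu$ be an isotropic set of the largest possible size $\at(\nu)$. The weights with the same infinitesimal character as $\nu$ form the set $W(\nu+\CC B)$ \cite[Chapter~13]{Mus}.
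\item[(H2)] Every exponent of $L(\nu)$ is obtained from $\nu$ by a sequence of steps. This follows from the Jantzen sum formula \cite[Section~10.3]{Mus}.
\item[(H3)] If $\beta\perp\nu$ is a positive isotropic root, then $L(\nu)$ is a subquotient of $V(\nu+\beta)$ \cite[Proposition~3.5.2]{Gor}.
\end{enumerate}

\subsection{Finite-dimensional supermodules}
We need the finite-dimensional generalized Kac--Wakimoto theorem in the following form.

\begin{theorem}[\cite{Ser11,HW,GH,Mar}]\label{thm:fd}
Let $\fg$ be $\gl(m\vert n)$, $\osp(2r\vert2n)$ or $F(4)$, and let $F=L(\nu)$ be finite-dimensional. If $|B|>\at(F)$, then $\sch F|_{\fh_B}=0$. If $|B|=\at(F)$ and $B\perp\nu$, there is a rational number $c(F)$ with
\[
\sch F|_{\fh_B}=c(F)\,\Psi_B(\nu)\neq0.
\]
\end{theorem}

\begin{proof}
Let $x$ be a sum of root vectors for the roots in $B$. Then $\sch F|_{\fh_B}$ is the supercharacter of the Duflo--Serganova cohomology $\DS_x(F)$. The composition factors of $\DS_x(F)$ have atypicality $\at(F)-|B|$, and their infinitesimal characters lie over that of $F$~\cite{GHSS}. This gives the first claim.

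Let $|B|=\at(F)$. In the classical series $\DS_x(F)$ is nonzero~\cite{Ser11}, and no simple supermodule occurs in it with both parities~\cite{HW,GH}; see also~\cite{GHSS}. For atypical $F(4)$-supermodules, $\sdim F\neq0$ by~\cite{Mar}. So $\sch F|_{\fh_B}\neq0$.

As $\DS_x(F)$ is typical, its supercharacter is a finite integral combination of functions $e^\kappa/R_B$ with $\kappa\perp B$ and $\kappa+\CC B\subseteq W(\nu+\CC B)$. The affine space $\kappa+\CC B$ must then equal $w(\nu+\CC B)$ for some $w$, and necessarily $w\in W_B$. Averaging over $W_B$ gives the formula.
\end{proof}

For $\gl(m\vert n)$ and $\at(F)=k$, the multiplicity of the unique simple constituent of $\DS_x(F)$ is $k!/\prod_ah(a)$ by~\cite{HW}. Here $a$ runs over the $k$ arcs of the arc diagram of $F$, and $h(a)$ counts the arcs nested in $a$, including $a$. Since $W_B=S_k\times\overline W_B$, this says that
\begin{equation}\label{eq:hook}
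|c(F)|=\prod_a h(a)^{-1}.
\end{equation}
For a direct sum of general linear Lie superalgebras, we let $c(F)$ be the product over the summands.

\section{Discrete series supermodules}\label{sec:ds}
\noindent
We show that the action of $\odd$ on a simple discrete series supermodule comes from natural transformations of projective functors. The same transformations then define an action when the discrete series module is replaced by a suitable highest weight module.

\subsection{Relative discrete series}
We recall the results of Harish-Chandra~\cite{HC}, as extended to groups with infinite center by Wolf~\cite{Wol}. If discrete series modules exist, we may choose $\fh$ so that it meets the Lie algebra of $\widetilde G$ in a compactly embedded Cartan subalgebra. Let $W_c$ be the Weyl group of the compact roots. The modules $\pi_\mu$ are parametrized by the $W_c$-orbits of weights $\mu$ such that $\langle\mu,\alpha^\vee\rangle$ is real and nonzero for all even roots $\alpha$, and is an integer for the compact ones. On the corresponding Cartan subgroup, the character of $\pi_\mu$ is
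\begin{equation}\label{eq:char}
\pm\sgn P(\mu)\sum_{w\in W_c}w\Bigl(\frac{e^\mu}{D}\Bigr),
\end{equation}
where the first sign depends only on $\widetilde G$.

\subsection{Translation functors}
Fix $\pi=\pi_\mu$. An even root $\alpha$ is \emph{integral} if $\langle\mu,\alpha^\vee\rangle\in\ZZ$, and \emph{positive integral} if this integer is positive. This also defines the simple integral roots. Put
\[
\Xi=\{\lambda\in\mu+\ZZ\Delta:\langle\lambda,\alpha^\vee\rangle>0\text{ for all positive integral }\alpha\}.
\]
Given a Borel subalgebra, we call a weight \emph{integrally dominant} if it takes no negative integer value on a positive even coroot.

Let $\UE_\mu$ be the quotient of $\UE(\even)$ by the ideal generated by the kernel of the infinitesimal character $\mu$. A \emph{projective functor} is a direct summand of a functor $A\otimes-$ from $\UE_\mu$-modules to $\even$-modules, where $A$ is finite-dimensional and semisimple. Examples are the translation functor $T_\lambda$ from $\mu$ to $\lambda\in\Xi$, and the functor $\Omega_\alpha$ of translation onto and out of the wall of a simple integral root $\alpha$. The latter has an adjunction counit $\Omega_\alpha\to\mathrm{id}$. The following facts are standard~\cite{BG,Jan,BeGi}.
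\begin{enumerate}
\item[(T1)] If $\mu$ is integrally dominant, evaluation on $V_0(\mu)$ is a fully faithful functor from projective functors to projective objects of $\mathcal O$. It sends $T_\lambda$ to $V_0(\lambda)$ and $T_\lambda\Omega_\alpha$ to the projective cover of $L_0(s_\alpha\lambda)$. Moreover, $J\mapsto JV_0(\mu)$ is injective on ideals of $\UE_\mu$.
\item[(T2)] Each $T_\lambda$ is an equivalence onto the $\UE_\lambda$-modules. For every Borel subalgebra and every $u\in W$, one has $T_\lambda L_0(u\mu)=L_0(u\lambda)$. One has $\Omega_\alpha L_0(u\mu)=0$ if and only if the root $u\alpha$ is positive.
\item[(T3)] If $N$ is simple and $\Omega_\alpha N\neq0$, then the counit is, up to isomorphism, the only nonzero map from $\Omega_\alpha N$ to a simple module.
\item[(T4)] A natural transformation of projective functors is given by a matrix with entries in $\UE_\mu$. Hence, if it vanishes on $N$, it vanishes on every module killed by $\Ann N$. The same holds for the vanishing of a projective functor.
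\end{enumerate}
The next lemma also applies to each ideal of $\even$ separately.

\begin{lemma}\label{lem:translate}
\begin{enumerate}
\item[(a)] The modules $T_\lambda\pi$, $\lambda\in\Xi$, are pairwise nonisomorphic. If $T_\lambda\pi$ is a discrete series module, then $T_\lambda\pi\cong\pi_\lambda$ and $P(\lambda)/P(\mu)>0$.
\item[(b)] If the simple integral root $\alpha$ is noncompact, then $\Omega_\alpha\pi\neq0$.
\item[(c)] If $u\in W$ and $u\mu$ is integrally dominant, then $\Ann\pi$ kills $L_0(u\mu)$.
\item[(d)] Let $\mu$ be integrally dominant and $\Omega_\alpha\pi\neq0$. Then $\Ann\pi$ kills the quotient $Q$ of $V_0(\mu)$ of length two with socle $L_0(s_\alpha\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character of $T_\lambda\pi$ is obtained from~\eqref{eq:char} by replacing $e^\mu$ with $e^\lambda$ and keeping the sign. Compact roots are integral, so $\Xi$ lies in one chamber of $W_c$. This gives (a). The same rule computes the character of the translate of $\pi$ onto the wall of $\alpha$. It is nonzero when $\alpha$ is noncompact, which gives (b).

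Let $\mu$ be integrally dominant and $J=\Ann\pi$. By (T1), the module $N=V_0(\mu)/JV_0(\mu)$ has annihilator $J$. It is therefore nonzero and maps onto $L_0(\mu)$. The same argument with $u\mu$ proves (c).

In (d), we have $\Omega_\alpha N\neq0$ by (T4), so the counit $\Omega_\alpha N\to N$ is nonzero. Its image is a quotient of the projective cover of $L_0(s_\alpha\mu)$, so $L_0(s_\alpha\mu)$ occurs in $N$. It occurs only once in $V_0(\mu)$, and hence not in $JV_0(\mu)$. Thus $JV_0(\mu)$ maps to zero in $Q$.
\end{proof}

\begin{lemma}\label{lem:summands}
Let $\lambda\in\Xi$. Every indecomposable summand of $\odd\otimes T_\lambda$ with regular infinitesimal character is isomorphic to $T_\xi$ or to $T_\xi\Omega_{\alpha_*}$ with $\xi\in\Xi$. The second kind occurs only for $\osp(2r+1\vert2n)$ and $G(3)$. The root $\alpha_*$ is a short simple integral root of $\so(2r+1)$ or $\fg_2$, and it depends only on $\Xi$.
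\end{lemma}

\begin{proof}
By (T1), the summand corresponds to the projective cover of $L_0(\lambda+\gamma)$ for an odd root $\gamma$ with $\lambda+\gamma$ regular. If $\lambda+\gamma\in\Xi$, it is $T_{\lambda+\gamma}$. Otherwise $\langle\lambda+\gamma,\alpha^\vee\rangle\leq-1$ for some positive integral root $\alpha$.

Now $\langle\lambda,\alpha^\vee\rangle\geq1$. Inspection of the root systems shows that $\langle\gamma,\alpha^\vee\rangle\geq-1$ for all even roots $\alpha$, except that it may equal $-2$ for a single short root of $\so(2r+1)$ or $\fg_2$. So $\alpha$ is this root and $\langle\lambda,\alpha^\vee\rangle=1$. It follows that $\alpha$ is simple integral, that $\xi=s_\alpha(\lambda+\gamma)$ lies in $\Xi$, and that the summand is $T_\xi\Omega_\alpha$.

For $\so(2r+1)$, the root $\alpha$ is the short simple root of the integral subsystem formed by the coordinates in $\frac12+\ZZ$. For $\fg_2$, the integral roots include the compact ones, so they form a system of type $G_2$ or $A_1\times A_1$, with one short simple root.
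\end{proof}

\subsection{Exchanging the discrete series module}
Let $M$ be a simple discrete series supermodule containing $\pi$. By Lemma~\ref{lem:summands} and (T3), the image of $\odd\otimes T_\lambda\pi$ under any $\even$-map to $M$ is a sum of modules $T_\xi\pi$ with $\xi\in\Xi$. The sum of all submodules of this form is therefore $\fg$-stable, and
\begin{equation}\label{eq:M}
M=\bigoplus_{\lambda\in\Xi}T_\lambda\pi\otimes E_\lambda.
\end{equation}
This proves Theorem~\ref{thmA}(a). We call $\{\lambda:E_\lambda\neq0\}$ the \emph{support}. Any of its elements may serve as $\mu$. By Lemma~\ref{lem:translate}(a),
\begin{equation}\label{eq:Theta}
\Theta_M=\sgn P(\mu)\sum_\lambda\sdim(E_\lambda)\sum_{w\in W}w\Bigl(\frac{e^\lambda}{D}\Bigr).
\end{equation}

Fix a decomposition of each $\odd\otimes T_\lambda$ into indecomposable summands. Let $p$ run over the projections onto the summands $T_\xi$. Let $e$ run over the projections onto the summands $T_\xi\Omega_{\alpha_*}$, followed by the counit. Then the action $\odd\otimes M\to M$ has the form
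\begin{equation}\label{eq:action}
\sum_p p\otimes a_p+\sum_e e\otimes b_e
\end{equation}
with odd linear maps $a_p,b_e\colon E_\lambda\to E_\xi$. We take $b_e=0$ if $\Omega_{\alpha_*}\pi=0$. For any $\UE_\mu$-module $N$, formula~\eqref{eq:action} defines a map $\odd\otimes\Phi(N)\to\Phi(N)$, where $\Phi$ is the exact functor
\[
\Phi(N)=\bigoplus_\lambda T_\lambda N\otimes E_\lambda.
\]
We call $N$ \emph{admissible} if this makes $\Phi(N)$ a $\fg$-supermodule. The simplicity of $\Phi(N)$ is governed by the following condition.

\medskip
\noindent\textbf{Condition S.} No proper nonzero family of graded subspaces $E'_\lambda\subseteq E_\lambda$ is stable under all the maps $a_p$.
\medskip

\begin{proposition}\label{prop:transfer}
\begin{enumerate}
\item[(a)] Every module killed by $\Ann\pi$ is admissible.
\item[(b)] If $N$ is admissible, then $\Phi(N)$ has the infinitesimal character of $M$.
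\item[(c)] Condition~S holds unless $\alpha_*$ is defined and $\Omega_{\alpha_*}\pi\neq0$.
\item[(d)] Let $N=L_0(u\mu)$ be admissible. If $\alpha_*$ is defined and $\Omega_{\alpha_*}N\neq0$, then $\Phi(N)$ is simple. Otherwise $\Phi(N)$ is simple if and only if Condition~S holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Admissibility means that the natural transformation
\begin{equation}\label{eq:relation}
\odd\otimes\odd\otimes\Phi\longrightarrow\Phi,\qquad x\otimes y\otimes v\longmapsto x(yv)+y(xv)-[x,y]v,
\end{equation}
vanishes on $N$. It vanishes on $\pi$, so (a) follows from (T4).

A central element of $\UE(\fg)$ lifts to a $\even$-invariant element of $\UE(\even)\otimes\bigoplus_i\odd^{\otimes i}$. The lift defines a natural endomorphism of $\Phi$. By (T1), such an endomorphism is an element of $\prod_\lambda\operatorname{End}(E_\lambda)$, so it is determined by its value on $\pi$. This proves (b).

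Let $N$ be $\pi$ or an admissible $L_0(u\mu)$. The modules $T_\lambda N$ are simple and pairwise nonisomorphic, so every graded $\even$-submodule of $\Phi(N)$ is $\bigoplus T_\lambda N\otimes E'_\lambda$ for some graded subspaces $E'_\lambda$. The maps $p$ and $e$ are supported on different summands. Hence the submodule is $\fg$-stable if and only if the $E'_\lambda$ are stable under all $a_p$ and, when $\Omega_{\alpha_*}N\neq0$, under all $b_e$. Since $\Phi(\pi)=M$ is simple, (c) and (d) follow.
\end{proof}

\begin{remark}
Simple discrete series supermodules exist in every chamber. If all $|\langle\mu,\alpha^\vee\rangle|$ are large, then $\UE(\fg)\otimes_{\UE(\even)}\pi_\mu$ restricts to $\bigwedge\odd\otimes\pi_\mu$, a direct sum of discrete series modules. Its component with infinitesimal character $\mu-\rho_{\bar1}$ is nonzero, because the corresponding projective functor is a sum of equivalences $T_\lambda$ and does not vanish on $V_0(\mu)$. Any simple quotient of this component is a discrete series supermodule of atypicality $\at(\mu-\rho_{\bar1})$.
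\end{remark}

\section{\texorpdfstring{$L$}{L}-packet supercharacters as Euler characters}\label{sec:euler}
\noindent
In this section we prove Theorem~\ref{thmB} and verify Condition~S. We first give a criterion for an Euler character formula. We then go through the classification of real forms~\cite{Par,Ser83}.

\subsection{Reduction to a highest weight supermodule}
In each case we choose a Borel subalgebra, an element $u\in W$ such that $L_0(u\mu)$ is admissible, and a group $W_1\subseteq W$. These choices have the following property for all $\lambda$ in the support: $W_1$ is a standard parabolic subgroup of the integral Weyl group of $u\lambda$, and a positive even root $\alpha$ satisfies $\langle u\lambda,\alpha^\vee\rangle\in\ZZ_{>0}$ exactly when $s_\alpha\in W_1$. For such weights,
\begin{equation}\label{eq:weyl}
\ch L_0(u\lambda)=\sum_{w\in W_1}w\Bigl(\frac{e^{u\lambda}}{D}\Bigr),
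\end{equation}
which is the Kazhdan--Lusztig formula for the longest element of $W_1$. Put $\overline L=\Phi(L_0(u\mu))$. Then $\sch\overline L$ is $W_1$-invariant, and~\eqref{eq:Theta} gives
\begin{equation}\label{eq:average}
\Theta_M=\pm\sum_{w\in W/W_1}w(\sch\overline L).
\end{equation}
One choice is always available: make $\mu$ integrally dominant, take $u=1$, and let $W_1$ be the integral Weyl group. We call it the \emph{dominant choice}. If $M$ is integral and Condition~S holds, it yields a finite-dimensional simple supermodule $\overline L$ with $\Theta_M=\sch\overline L$.

\begin{lemma}\label{lem:levi}
Suppose that $\overline L=L(\nu)$ is simple and that $W_1$ preserves $\Delta_{\bar1}^+$. Let $\fp$ be a standard parabolic subalgebra with $W_\fl\subseteq W_1$. Let $\Lambda\subseteq\nu+\ZZ\Delta_\fl$ be a $W_\fl$-stable set containing $\nu$ such that
\begin{enumerate}
\item[(i)] every even step starting in $W_1\Lambda$ uses a reflection in $W_1$;
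\item[(ii)] every odd step starting in $\Lambda$ ends in $\Lambda$;
\item[(iii)] $W_1$-conjugate elements of $\Lambda$ are $W_\fl$-conjugate.
\end{enumerate}
Let $F$ be the sum of the weight spaces of $\overline L$ with weights in $\nu-\rho+\ZZ\Delta_\fl$. Then $F$ is a finite-dimensional simple $\fl$-supermodule and $\Theta_M=\pm\cE_\fp(F)$.
\end{lemma}

\begin{proof}
As $\overline L$ is simple, so is $F$. It is finite-dimensional because each $u\lambda$ is regular dominant integral for $\fl_{\bar0}$.

Write $R\,\sch\overline L=\sum c_\kappa e^\kappa$. This series is $W_1$-anti-invariant, so $W_1$ acts freely on the exponents. By (H2), (i) and (ii), the exponents lie in $W_1\Lambda$. The terms with $\kappa\in\nu+\ZZ\Delta_\fl$ add up to $R\,\sch\Ind_\fp^\fg F$, since the kernel of $\Ind_\fp^\fg F\to\overline L$ contributes only lower terms. Their exponents lie in $\Lambda$, by (H2) for $\fl$ and (ii). By (iii), each $W_1$-orbit of exponents meets $\Lambda$ in one $W_\fl$-orbit. Hence
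\[
\sch\overline L=\sum_{w\in W_1/W_\fl}w\bigl(\sch\Ind_\fp^\fg F\bigr),
\]
and~\eqref{eq:average} completes the proof.
\end{proof}

\subsection{The general linear series}\label{subsec:gl}
Condition~S holds by Proposition~\ref{prop:transfer}(c). Partition the $\epsilon_i$ and $\delta_j$ according to the class modulo $\ZZ$ of their inner product with $\mu-\rho_{\bar1}$. This partition does not depend on the positive system. Order the coordinates class by class, with the $\epsilon_i$ before the $\delta_j$ in each class, and so that $\mu$ is integrally dominant.

Let $\fl$ be the direct sum of the general linear Lie superalgebras of the classes, and make the dominant choice. Then $W_1=W_\fl$, and $(\nu,\alpha)\notin\ZZ$ for every root $\alpha$ outside $\fl$. So Lemma~\ref{lem:levi} applies with $\Lambda=\nu+\ZZ\Delta_\fl$ and proves Theorem~\ref{thmB}. This argument works for any real form of $[\even,\even]$.

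\subsection{The orthosymplectic series}
First suppose that $\fg_{\bar0,\RR}=\so^*(2r)\oplus\fsp(n_1,n_2)$. Condition~S holds because $m=2r$ is even. The roots $2\delta_j$ and $\epsilon_i-\epsilon_{i'}$ are compact. Hence the $\delta$-coordinates of $\mu$ are integers and the $\epsilon$-coordinates are congruent modulo $\ZZ$. By Proposition~\ref{prop:transfer}(b), the infinitesimal character of $M$ is represented by a weight in $\mu-\rho_{\bar1}+\ZZ\Delta$, and $\rho_{\bar1}$ has integer coordinates. If $M$ is atypical, it follows that $M$ is integral. So Theorem~\ref{thmB} holds with $\fl=\fg$.

From now on, let $\fg_{\bar0,\RR}=\so(m_1,m_2)\oplus\fsp(2n,\RR)$. We use a prime for components over $\so(m)$ and a double prime for components over $\fsp(2n)$. Thus $\pi=\pi'\boxtimes\pi''$ and $\lambda=\lambda'+\lambda''$, and we write $\lambda''=\sum z_j\delta_j$. The compact roots of $\fsp(2n,\RR)$ form a system of type $A_{n-1}$, so the $z_j$ are congruent modulo $\ZZ$ up to sign. There are two cases.

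In the \emph{generic case}, $2z_j\notin\ZZ$. We choose the signs and the order of the $\delta_j$ so that $z_j-z_{j+1}\in\ZZ_{>0}$, and we put $u=1$.

In the \emph{special case}, $2z_j\in\ZZ$. We choose them so that $z_1>\dots>z_n>0$ for $\lambda=\mu$. This then holds on the whole support. Indeed, the definition of $\Xi$ gives $z_1>\dots>z_{n-1}>|z_n|$, and Lemma~\ref{lem:translate}(a) gives $z_n>0$. We define $u$ by $u\delta_j=-\delta_{n+1-j}$ and $u\epsilon_i=\epsilon_i$. So $L_0(u\mu'')$ is a holomorphic discrete series module.

\begin{lemma}\label{lem:hol}
If $N'$ is killed by $\Ann\pi'$, then $N'\boxtimes L_0(u\mu'')$ is admissible.
\end{lemma}

\begin{proof}
In the generic case, apply Lemma~\ref{lem:translate}(c) and Proposition~\ref{prop:transfer}(a). In the special case, let $\lambda$ be in the support and $A=\CC^{2n}$. Consider an indecomposable summand of $A\otimes A\otimes T_{\lambda''}$ with regular infinitesimal character. It corresponds to a regular weight $\lambda''+\gamma_1+\gamma_2$ with $\gamma_i\in\{\pm\delta_j\}$.

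If this weight is negative on the coroot of a positive integral root $\alpha$, then $\langle\lambda'',\alpha^\vee\rangle=1$ and $\langle\gamma_1,\alpha^\vee\rangle=\langle\gamma_2,\alpha^\vee\rangle=-1$. Since $z_i+z_j\geq2$ for $i\neq j$, the root $\alpha$ is a simple root of $\fsp(2n)$. The weight $\gamma_1$ is negative on at most one simple coroot, so $\alpha$ is unique. Hence the summand is $T_{\xi''}$ or $T_{\xi''}\Omega_\alpha$, with $\alpha$ a simple root of $\fsp(2n)$.

By (T1), the natural transformations $A\otimes A\otimes T_{\lambda''}\to T_{\xi''}$ therefore have a basis $(g_i)$ consisting of projections onto different summands, followed by a counit for the second kind. Since $\odd=\CC^m\otimes A$, each component of~\eqref{eq:relation} is a sum $\sum f_i\boxtimes g_i$, where the $f_i$ are natural transformations over $\so(m)$. This sum vanishes on $\pi$, and the nonzero maps among the $g_i(\pi'')$ are linearly independent. So for each $i$ there are two possibilities.

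If $g_i(\pi'')\neq0$, then $f_i(\pi')=0$, and $f_i(N')=0$ by (T4). If $g_i(\pi'')=0$, then $g_i$ involves a functor $\Omega_\alpha$ that kills $\pi''$. The long root is noncompact, so $\alpha=\delta_j-\delta_{j+1}$ by Lemma~\ref{lem:translate}(b). Then $u\alpha$ is positive, and $g_i$ vanishes on $L_0(u\mu'')$ by (T2). Thus~\eqref{eq:relation} vanishes on $N'\boxtimes L_0(u\mu'')$.
\end{proof}

We use the Borel subalgebra in which all $\delta_j$ precede all $\epsilon_i$, so that $\rho_{\bar1}=\frac m2\sum\delta_j$. Choose $\mu$ in the support so that the sum of the $\delta$-coefficients of $u\mu$ is maximal, and put $\nu=u\mu-\rho_{\bar1}$. For a weight $\kappa$, write $x_i=(\kappa,\epsilon_i)$ and $y_j=(\kappa,\delta_j)$. For $\kappa=\nu$, the $y_j$ are distinct and lie in one class $\mathcal C$ modulo $\ZZ$. In the special case they exceed $m/2$.

Call $\epsilon_i$ \emph{active} if $(\mu,\epsilon_i)\in\pm\mathcal C$, and \emph{inert} otherwise. Choose the signs and the order of the $\epsilon_i$ so that the following hold:
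\begin{itemize}
\item the active ones are $\epsilon_1,\dots,\epsilon_a$;
\item $(\mu,\epsilon_1)>\dots>(\mu,\epsilon_a)$ lie in $\mathcal C$, and they are nonnegative in the special case;
\item $\mu'$ is integrally dominant.
\end{itemize}
Let $\fl=\gl(a\vert n)+\fh$ be the standard Levi subalgebra whose roots are the differences of $\delta_1,\dots,\delta_n,\epsilon_1,\dots,\epsilon_a$. Let $W_1$ be the product of $S_n$ and the integral Weyl group of $\mu'$. It preserves $\Delta_{\bar1}^+$, and it does not mix active and inert coordinates. In the generic case put $\Lambda=\nu+\ZZ\Delta_\fl$. In the special case put
\[
\Lambda=\{\kappa\in\nu+\ZZ\Delta_\fl:\ x_i\geq0\text{ for }i\leq a,\quad y_j>m/2\text{ for all }j\}.
\]

Conditions (i)--(iii) of Lemma~\ref{lem:levi} hold. For (i), even steps in the roots $\delta_i+\delta_j$, $2\delta_j$, $\delta_j$ are excluded by nonintegrality in the generic case and by the sign of the $y_j$ in the special case. For (ii), a positive isotropic root orthogonal to $\kappa\in\Lambda$ must be $\delta_j-\epsilon_i$ with $i\leq a$, and the step raises both $x_i$ and $y_j$ by one. For (iii), all elements of $\Lambda$ have the same inert coordinates, and their other coordinates are determined by their squares.

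\begin{proposition}\label{prop:osp}
The supermodule $\overline L$ is simple, and Condition~S holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:transfer}, the two claims are equivalent, and we may assume that $m$ is odd and $\Omega_{\alpha_*}\pi\neq0$. Write $s=s_{\alpha_*}$. The root $\alpha_*$ is some $\epsilon_i$ with $x_i\in\frac12+\ZZ$. It is not a root of $\fl$, and $\langle\kappa,\alpha_*^\vee\rangle>0$ for all $\kappa\in\Lambda$.

\emph{Step 1: every composition factor $L(\kappa)$ of $\overline L$ has $\kappa\in\Lambda$.}
By the choice of $\mu$, the highest weight vectors of $L_0(u\mu)\otimes E_\mu$ are singular for $\fg$. So $\kappa$ and $\nu$ have the same infinitesimal character. By (H1), they give the same multisets $\{x_i^2\}$ and $\{y_j^2\}$ once the entries common to both multisets are cancelled. Moreover, $\kappa=u\lambda-\rho_{\bar1}$ for some $\lambda$ in the support.

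Inert coordinates never cancel. The inert parts of $\kappa$ and $\nu$ are thus conjugate under signed permutations, congruent modulo $\ZZ$ and integrally dominant, so they are equal. The other coordinates of $\kappa$ lie in $\mathcal C$. In the special case they satisfy the inequalities defining $\Lambda$, since $\epsilon_1,\dots,\epsilon_a$ are positive integral roots. In both cases they are determined by their squares. Hence $\sum_{i\leq a}x_i-\sum y_j$ is the same for $\kappa$ and $\nu$, which means that $\kappa-\nu\in\ZZ\Delta_\fl$.

Let $F\subseteq\overline L$ be the sum of the weight spaces with weights in $\nu-\rho+\ZZ\Delta_\fl$. By Step~1, every composition factor of $\overline L$ contributes to $F$. It therefore suffices to show that $F$ is a simple $\fl$-supermodule. Call $\lambda$ in the support \emph{extremal} if $u\lambda\in\nu+\rho_{\bar1}+\ZZ\Delta_\fl$. Then $F=\bigoplus F_\lambda\otimes E_\lambda$ over the extremal $\lambda$, where $F_\lambda$ is the finite-dimensional simple $\fl_{\bar0}$-module of highest weight $u\lambda-\rho_{\bar0}$. Let $X\subseteq F$ be a simple $\fl$-submodule.

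\emph{Step 2: $\dim E_\lambda\leq[\Ind_\fp^\fg X:L_0(su\lambda)]$ for all $\lambda$.}
Let $Q$ be the $\so(m)$-module of Lemma~\ref{lem:translate}(d) for $\alpha_*$. By Lemma~\ref{lem:hol}, $Y=\Phi(Q\boxtimes L_0(u\mu''))$ is a $\fg$-supermodule. It is an extension
\[
0\longrightarrow L_s\longrightarrow Y\longrightarrow\overline L\longrightarrow0,\qquad
L_s=\bigoplus_\lambda L_0(su\lambda)\otimes E_\lambda.
\]
The supermodule $L_s$ is simple by Proposition~\ref{prop:transfer}(d), and it is the $\even$-socle of $Y$. Hence every nonzero submodule of $Y$ contains $L_s$. Since $\alpha_*\notin\Delta_\fl$, no weight of $L_s$ lies in $\nu-\rho+\ZZ\Delta_\fl$. So $F$ lifts to a subspace of $Y$ killed by the nilradical of $\fp$. The submodule generated by $X$ is a quotient of $\Ind_\fp^\fg X$ and contains $L_s$.

\emph{Step 3: $[\Ind_\fp^\fg X:L_0(su\lambda)]=[X:F_\lambda]$ for extremal $\lambda$.}
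Write $\ch\Ind_\fp^\fg X=\sum_\zeta n_\zeta\ch V_0(\zeta)$, a finite sum. By Step~1, (H2) and (ii), the exponents of $\Ind_\fp^\fg X$ lie in $\Lambda$. So $n_\zeta\neq0$ implies $\zeta=\kappa+\sigma$, where $\kappa\in\Lambda$ and $\sigma$ lies in the $W$-stable set
\[
\Sigma=\Bigl\{\tfrac12\sum_{\beta\in\Delta_{\bar1}^+}\pm\beta\Bigr\}.
\]
Suppose moreover that $L_0(su\lambda)$ occurs in $V_0(\zeta)$. Then $\zeta'\in\{\lambda',s\lambda'\}$, since $\lambda'$ is integrally dominant and $s$ is a simple integral reflection.

We also have $\zeta''=u\lambda''$. In the generic case this holds because $\lambda''$ is integrally dominant. In the special case, the $\delta$-coefficients of $\kappa$ are less than $-m/2$ and those of $\sigma$ are at most $m/2$. So all coefficients of $\zeta''$ are negative. Then $\zeta''$ is a permutation of $u\lambda''$, and $u\lambda''$ is the highest of these permutations.

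The multiplicity in question is therefore $n_{u\lambda}+n_{su\lambda}$. For extremal $\lambda$ we have $n_{u\lambda}=[X:F_\lambda]$. If $n_{su\lambda}\neq0$, then
\[
u\lambda=s\kappa+s\sigma\ \in\ \kappa+\rho_{\bar1}-\langle\kappa,\alpha_*^\vee\rangle\,\alpha_*-\ZZ_{\geq0}\Delta^+
\]
for some $\kappa\in\Lambda$. This is impossible for extremal $\lambda$, since $\alpha_*$ is a positive root outside $\fl$ and $\langle\kappa,\alpha_*^\vee\rangle>0$.

Steps~2 and~3 give $X=F$.
\end{proof}

It follows that $\overline L=L(\nu)$, and Lemma~\ref{lem:levi} applies. No nonisotropic root is orthogonal to $\nu$, because $\nu'=\mu'$ is regular and the $y_j$ are distinct with $y_i+y_j\neq0$ for all $i,j$. The isotropic roots orthogonal to $\nu$ lie in $\Delta_\fl$ by (ii). This proves Theorem~\ref{thmB} for $\osp(m\vert2n)$.

\subsection{The exceptional series}
Either $\fg_{\bar0,\RR}$ has an ideal $\fsl(2,\RR)$, or $\fg=F(4)$ and $\fg_{\bar0,\RR}$ is $\su(2)\oplus\so(1,6)$ or $\su(2)\oplus\so(2,5)$. In the first case, let $\theta$ be a root of that ideal.

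Consider the two remaining forms. Condition~S holds for $F(4)$, and for integral $M$ we can take $\fl=\fg$. So let $M$ be atypical and not integral. For $\so(1,6)$ all long roots are compact, which forces integrality. Hence the form is $\su(2)\oplus\so(2,5)$. Its compact roots are $\pm\delta$, $\pm\epsilon_2$, $\pm\epsilon_3$ and $\pm\epsilon_2\pm\epsilon_3$. The roots $\epsilon_1\pm\epsilon_2$ and $\epsilon_1\pm\epsilon_3$ are not integral, since otherwise all even roots would be. Atypicality gives a weight $\kappa\in\mu+\ZZ\Delta$ with
\[
\langle\kappa,\epsilon_1^\vee\rangle=\pm\langle\kappa,\epsilon_2^\vee\rangle\pm\langle\kappa,\epsilon_3^\vee\rangle\pm3\langle\kappa,\delta^\vee\rangle,
\]
so $\epsilon_1$ is integral. Here we let $\theta=\pm\epsilon_1$.

Put $\deg\kappa=\langle\kappa,\theta^\vee\rangle$, and fix the sign of $\theta$ by $\deg\mu>0$. In all cases $\theta$ is noncompact, the odd roots have degree $\pm1$, and the integral roots other than $\pm\theta$ have degree $0$. Moreover, $\deg\lambda>0$ on the support, by the definition of $\Xi$ or by Lemma~\ref{lem:translate}(a). Choose $\mu$ of minimal degree in the support. Choose a Borel subalgebra that contains all roots of positive degree and makes $\mu$ integrally dominant.

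Put $u=s_\theta$, and let $W_1$ be generated by the reflections in integral roots of degree $0$. The module $L_0(u\mu)$ is killed by $\Ann\pi$, by Lemma~\ref{lem:translate}(c) if $\theta$ is not integral and by (b) and (d) if it is. Let $\ell=|\Delta_{\bar1}^+|$, so that $\rho_{\bar1}=\frac\ell4\theta$, and put $\nu=u\mu-\rho_{\bar1}$. By the choice of $\mu$, the supermodule $L(\nu)$ is a subquotient of $\overline L$. We have $\deg\nu<0$, and $\nu$ is orthogonal to no even root.

We also need a supermodule $L^\circ$ that is known to be simple. If $\fg=G(3)$ and $\Omega_{\alpha_*}\pi\neq0$, let $L^\circ=\Phi(L_0(s_{\alpha_*}u\mu))$. This is defined by Lemma~\ref{lem:translate}(d) for the ideal $\fg_2$. Otherwise let $L^\circ=\overline L$. By Proposition~\ref{prop:transfer}, $L^\circ$ is simple. In particular, $\mu$ is the only element of minimal degree in the support, $\dim E_\mu=1$, and every $E_\lambda$ is purely even or purely odd.

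\begin{proposition}\label{prop:exc}
Condition~S holds. If $M$ is atypical and $\beta\perp\nu$ is a positive isotropic root, then $\sch\overline L=\pm G$, where
\[
G=\sum_{w\in W_1}w\Bigl(\frac{e^\nu}{R\,(1-e^{-\beta})}\Bigr).
\]
\end{proposition}

\begin{proof}
If $M$ is typical, only $G(3)$ needs an argument. The composition factors of $\overline L$ have parameters of negative degree in $W\nu$, hence of degree $\deg\nu$. There is only one such factor, because $\mu$ is unique and $\dim E_\mu=1$. So $\overline L$ is simple and Condition~S holds. Now let $M$ be atypical.

\emph{Step 1: for $\lambda$ in the support, $\deg u\lambda$ lies in $I=[\deg\nu+1-\frac\ell2,\ \deg\nu+\frac\ell2]$.}
The upper bound is $\deg u\mu$. By (H3), $L^\circ$ is a subquotient of a Verma supermodule whose parameter has degree $\deg\nu+1$. That supermodule is filtered by modules $V_0(\zeta)$ with
\[
\deg\nu+1-\tfrac\ell2\leq\deg\zeta\leq\deg u\mu+1.
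\]
Either $\theta$ is not integral, or $\deg\zeta\leq0$. In both cases the composition factors of $V_0(\zeta)$ have parameters of degree $\deg\zeta$. This gives the lower bound.

\emph{Step 2: the exponents of $L(\nu)$ and of $\overline L$ lie in $W_1(\nu-\ZZ_{\geq0}\beta)$.}
Let $\kappa=w(\nu-j\beta)$ belong to this set. As $\deg\kappa<0$, even steps from $\kappa$ use reflections in $W_1$. Let $\gamma\neq w\beta$ be another positive isotropic root orthogonal to $\kappa$. The defect is one, so $(\gamma,w\beta)\neq0$, and one of $\gamma\pm w\beta$ is an even root by Lemma~\ref{lem:string}.

For $F(4)$ and $D(2,1;\alpha)$ it cannot be the sum, which would be an integral root of degree $2$ orthogonal to $\kappa$. For $G(3)$, if the sum is a root, then the difference is twice a root of $\fg_2$. So in every case $\gamma-w\beta$ is a multiple of an even root $\alpha\perp\kappa$ of degree $0$. Then $s_\alpha\in W_1$, $\gamma=s_\alpha w\beta$, and $\kappa-\gamma=s_\alpha w(\nu-(j+1)\beta)$. By (H2), the claim holds for $L(\nu)$. For $\kappa=\nu$, the argument also shows that $\pm\beta$ are the only roots orthogonal to $\nu$.

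We have $\overline L=L(\nu)$ unless $\fg=G(3)$. For $G(3)$, we have $W=W(\fg_2)\times\{\pm1\}$, and the reflection in the long root orthogonal to $\beta$ maps $\nu+\CC\beta$ to its negative. By (H1), an exponent of $\overline L$ is therefore $w(\nu-j\beta)$ with $w\in W(\fg_2)$. It lies in $\nu+\ZZ\Delta$ and has degree at most $\deg\nu$. This forces $j\in\ZZ_{\geq0}$ and $w\in W_1$.

\emph{Step 3: the supercharacter.}
Let $Y$ be $L(\nu)$ or $\overline L$. By~\eqref{eq:weyl} and Step~1, $\sch Y$ is $W_1$-invariant, and $D\,\sch Y$ is a finite sum of exponentials with degrees in $I$. By Step~2,
\[
R\,\sch Y=\sum_{j\geq0}c_j\sum_{w\in W_1}\sgn(w)\,e^{w(\nu-j\beta)},\qquad c_0=\pm1.
\]
We claim that $c_j$ is eventually constant. The product of this series with $D_{\bar1}$ is the finite sum $D\,\sch Y$. Far out in the direction $-\beta$, only the elements $w$ with $w\beta=\beta$ contribute to it. For these $w$, the weights $w\nu$ are distinct modulo $\CC\beta$. Choose a generic real linear functional that vanishes on $\beta$. The contributions on which it is largest add up to a monomial times $(1-e^{-\beta})\sum_jc_je^{-j\beta}$. Hence $c_j$ equals a constant $c$ for all large $j$.

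It follows that $H=R\,(\sch Y-cG)$ is a finite sum of exponentials. The definition of $G$ shows that all degrees in $DG$ lie in $I$. So the same is true of $D_{\bar1}H=D\,(\sch Y-cG)$. But if $H\neq0$, the largest and smallest degrees in $D_{\bar1}H$ differ by at least $\ell$, whereas $I$ has length $\ell-1$. Hence $H=0$ and $c=c_0$.

Thus $\sch\overline L$ and $\sch L(\nu)$ both equal $\pm G$. Since each $E_\lambda$ has a single parity, $\overline L=L(\nu)$, and Condition~S holds.
\end{proof}

Let $\fp$ be any parabolic subalgebra with Levi subalgebra $\fl=\fh+\fg^\beta+\fg^{-\beta}$, and compute $\rho$ for a Borel subalgebra of $\fp$ in which $\beta$ is positive. Let $F$ be the one-dimensional $\fl$-supermodule of weight $\nu-\rho$. Then $\sch\Ind_\fp^\fg F=\pm e^\nu/\bigl(R\,(1-e^{-\beta})\bigr)$. So~\eqref{eq:average} and Proposition~\ref{prop:exc} give $\Theta_M=\pm\cE_\fp(F)$.

This completes the proof of Theorem~\ref{thmB}. Condition~S has now been verified in every case, so the dominant choice proves Theorem~\ref{thmA}(b).

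\section{The generalized Kac--Wakimoto theorem}\label{sec:KW}
\noindent
We now restrict Euler characters to $\fh_B$ and deduce the main theorem.

\begin{lemma}\label{lem:restrict}
Let $\fp$, $F$ and $\nu$ be as in Theorem~\ref{thmB}. If $|B|>\at(\nu)$, then $\cE_\fp(F)|_{\fh_B}=0$. If $|B|=\at(\nu)$ and $B\perp\nu$, then $\cE_\fp(F)|_{\fh_B}=c(F)\,\Psi_B(\nu)$, and $d_B(\nu)\neq0$.
\end{lemma}

\begin{proof}
A subscript $\fl$ will refer to the Levi subalgebra. The weight $\rho-\rho_\fl$ is orthogonal to $\Delta_\fl$, and all roots orthogonal to $\nu$ lie in $\Delta_\fl$. Hence $\at(F)=\at(\nu)$. Put
\[
f=\sch\Ind_\fp^\fg F=e^{\rho-\rho_\fl}\,\frac{R_\fl}{R}\,\sch F.
\]
Let $B'$ be an isotropic set. No even root vanishes on $\fh_{B'}$, so $f|_{\fh_{B'}}$ is defined. If $B'\not\subseteq\Delta_\fl$, the factor $R_\fl/R$ makes it vanish. By Theorem~\ref{thm:fd}, it also vanishes if $B'$ has more roots in some summand of $\fl$ than the atypicality of $F$ over that summand. Taking $B'=w^{-1}B$ for $w\in W$ proves the first claim.

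Now let $|B|=\at(\nu)$ and $B\perp\nu$. The sets $\pm B'$ of this size with $f|_{\fh_{B'}}\neq0$ are all $W_\fl$-conjugate to $\pm B$. Therefore
\[
\cE_\fp(F)|_{\fh_B}=\sum_{w\in W_B/(W_B\cap W_\fl)}w\bigl(f|_{\fh_B}\bigr).
\]
By Lemma~\ref{lem:string}, the factors of $R_\fl/R$ for roots not orthogonal to $B$ cancel on $\fh_B$. So $R_\fl/R$ restricts to $R_{\fl,B}/R_B$, and Theorem~\ref{thm:fd} gives
\[
f|_{\fh_B}=c(F)\sum_{w\in W_B\cap W_\fl}w\Bigl(\frac{e^\nu}{R_B}\Bigr).
\]
The formula follows. Finally, $\sch F|_{\fh_B}\neq0$, so Lemma~\ref{lem:eval} for $\fl$ shows that $\nu$ is orthogonal to no root in $\overline\Delta_B\cap\Delta_\fl$. It is orthogonal to no root outside $\Delta_\fl$ either. Thus $d_B(\nu)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Since $\Theta_M$ is $W$-invariant, we may use any isotropic set $B$ of size $k$.

Let $M$ be atypical. If $k>\at(M)$, then $\Theta_M|_{\fh_B}=0$ by Theorem~\ref{thmB} and Lemma~\ref{lem:restrict}. If $k=\at(M)$, choose $B\perp\nu$. Then $\Theta_M|_{\fh_B}=\pm c(F)\Psi_B(\nu)$. By Lemma~\ref{lem:eval}, $\fsdim^{(k)}M$ is defined and equals $\pm c(F)\,d_B(\nu)$, which is nonzero.

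Let $M$ be typical, with infinitesimal character represented by $\nu$. For the dominant choice, the exponents of $\overline L$ lie in $W\nu$ by (H1). So~\eqref{eq:average} gives $\Theta_M=c\,\Psi_\varnothing(\nu)$ for a constant $c$. The factor $1/R$ makes this vanish on $\fh_B$ when $k>0$.

For $k=0$, Lemma~\ref{lem:eval} reduces the claim to $\Theta_M\neq0$. By Condition~S, $\overline L$ is simple, and we may take $\overline L=L(\nu)$ with $\nu=\lambda_0-\rho_{\bar1}$ for some $\lambda_0$ in the support. The terms of~\eqref{eq:Theta} belonging to different $W$-orbits are linearly independent. So it suffices to show that no other element $\lambda$ of the support is $W$-conjugate to $\lambda_0$.

For $\gl(m\vert n)$, and for $\osp(m\vert2n)$ with a factor $\fsp(2n,\RR)$, we can bypass this point. The proof of Theorem~\ref{thmB} did not use atypicality in these cases, so Lemma~\ref{lem:restrict} applies directly. In all other cases $\fg_{\bar0,\RR}$ has an ideal $\fsp(n_1,n_2)$, $\su(2)$ or $\fsl(2,\RR)$, over whose complexification $\odd$ is a multiple of the natural module. Over this ideal the support lies in a single Weyl chamber, by integrality or by Lemma~\ref{lem:translate}(a). Hence $\lambda\in W\lambda_0$ implies that $\lambda$ and $\lambda_0$ have the same component there. Then $\lambda-\lambda_0$ involves an even number of odd roots and vanishes on the center of $\even$, so it lies in the root lattice of $\even$. Consequently $\lambda$ and $\lambda_0$ are conjugate under the integral Weyl group. Both lie in $\Xi$, so they are equal.
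\end{proof}

\begin{example}
For a maximally atypical simple discrete series supermodule, Theorem~\ref{thmC} and~\eqref{eq:hook} give
\[
|\fsdim M|=
\begin{cases}
k!\big/\prod_ah(a)&\text{for every real form of }\gl(k\vert k),\\[2pt]
2^{k-1}k!\big/\prod_ah(a)&\text{for }\osp(m_1,m_2\vert2k;\RR),\ m_1+m_2=2k,\\[2pt]
2^{k}k!\big/\prod_ah(a)&\text{for }\osp(m_1,m_2\vert2k;\RR),\ m_1+m_2=2k+1,\\[2pt]
2&\text{for every real form of }D(2,1;\alpha),
\end{cases}
\]
where $a$ runs over the arcs of $F$. In these cases $\Delta_B=\varnothing$, so $d_B(\nu)=|W_B|$.
\end{example}

\begin{remark}\label{rmk:sharp}
Consider $\gl(2\vert1)$ with the real form $\mathfrak u(1,1\vert1)$. Let $0<t<1$, and let $\pi$ be a highest weight discrete series module of formal dimension $t$. For a generic character of the center, the Kac module induced from $\pi$ is simple and typical. Over $\fsl(2)$, its even part is $\pi\oplus\pi$ and its odd part is $\CC^2\otimes\pi$. The latter has one discrete series constituent, of formal dimension $t+1$, and one constituent that is not square-integrable. The signed sum of formal dimensions is $t-1\neq0$. So Theorem~\ref{thmC} fails if only some of the even constituents are required to be square-integrable.
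\end{remark}

\section{The cases \texorpdfstring{$\fsl(m\vert n)$ and $\psl(n\vert n)$}{sl(m|n) and psl(n|n)}}\label{sec:sl}
\noindent
We regard $\psl(n\vert n)$-supermodules as $\fsl(n\vert n)$-supermodules. As in~\cite{Sch}, atypicality is measured over $\gl(m\vert n)$.

\begin{lemma}
Every simple discrete series supermodule $M$ over $\fsl(m\vert n)$ extends to $\gl(m\vert n)$, uniquely up to a twist by a multiple of the supertrace.
\end{lemma}

\begin{proof}
Write $\gl(m\vert n)=\fg_{-1}\oplus\even\oplus\fg_1=\fsl(m\vert n)\oplus\CC z$, where the central element $z$ of $\even$ defines the grading. Let $z$ act by zero on an even constituent $\pi$ of $M$, and induce from $\even$ to $\gl(m\vert n)$. The result has finite length, and its restriction to $\fsl(m\vert n)$ maps onto $M$. So it suffices to show that each simple subquotient $Y$ remains simple over $\fsl(m\vert n)$.

A $z$-eigenvector of $Y$ killed by $\fg_1$ generates $Y$, so it lies in the top eigenspace. Hence all vectors killed by $\fg_1$ lie in that eigenspace. Every nonzero $\fsl(m\vert n)$-submodule contains such a vector. Being a $z$-eigenvector, this vector generates $Y$ already over $\fsl(m\vert n)$. Uniqueness follows from Schur's lemma.
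\end{proof}

The extension has the same even constituents as $M$, and the twist changes neither $\fsdim^{(k)}$ nor the atypicality. Since Section~\ref{subsec:gl} applies to every real form of $\fsl(m)\oplus\fsl(n)$, Theorem~\ref{thmC} holds for all real forms of $\fsl(m\vert n)$ and $\psl(n\vert n)$.

\end{document}
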